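\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\act}{\triangleright}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tor}{Tor}

\title{Every Finite Solvable Group Coacts on an Artin--Schelter Regular Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite solvable group is a retract of a dual reflection group arising from a solution to the set-theoretic Yang--Baxter equation. Consequently, every finite solvable group grades a noetherian Koszul Artin--Schelter regular domain, and is a retract of an involutive Yang--Baxter group. No other finite group can be reached from such a solution, or by twisting an action of a finite group. We also find an arithmetic obstruction to Hopf actions on regular algebras. It shows that a semisimple Hopf algebra of dimension $18$, and the Drinfeld double of any non-nilpotent finite group, act inner-faithfully on no quantum polynomial ring.
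\end{abstract}

\maketitle

\section{Introduction}

Classical invariant theory has no existence problem, since every finite group acts faithfully on a polynomial ring. Its noncommutative counterpart replaces the polynomial ring by an Artin--Schelter (AS) regular algebra and the group by a semisimple Hopf algebra $H$. Here the most basic question is open: which $H$ act inner-faithfully on an AS regular algebra?

The first case to consider is $H=(\Bbbk G)^*$, for which an action is a grading by the finite group $G$. Only abelian groups grade commutative domains, and nonabelian gradings on regular algebras have been hard to find. They are classified in dimension two \cite{Cr1} and in dimension three \cite{BR}. Most attention has gone to \emph{dual reflection groups} \cite{KKZ2,GKMV}, those for which the identity component of the grading is again AS regular. Every finite group grades some division algebra which is finite over its centre \cite{CE}, but this gives no connected graded examples.

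Crawford \cite{Cr2} recently showed that the Yang--Baxter equation supplies dual reflection groups in all dimensions. Together with earlier work of Gateva-Ivanova--Van den Bergh and Dehornoy, his result reads as follows. The terminology is recalled in Section \ref{sec:prelim}.

\begin{theorem}[{\cite{GV}, \cite[Proposition 5.2]{De}, \cite[Theorem 1.2]{Cr2}}]\label{thm:known}
Let $(X,r)$ be a finite, nondegenerate, involutive solution to the Yang--Baxter equation of Dehornoy class $d$, and let $n=|X|$.
\begin{enumerate}
\item The structure algebra $A=\Bbbk M(X,r)$ is a noetherian PI domain. It is Koszul and AS regular, with Hilbert series $(1-t)^{-n}$.
\item The Dehornoy quotient $G_d(X,r)$ of $M(X,r)$ is a group of order $d^n$, and it is a dual reflection group for $A$.
\end{enumerate}
\end{theorem}

One would like to know which groups can be reached in this way. They are solvable, by a theorem of Etingof--Schedler--Soloviev \cite{ESS}. Ced\'o--Jespers--del R\'io \cite{CJR} asked whether, conversely, every finite solvable group is the permutation group of a solution, that is, an \emph{involutive Yang--Baxter (IYB) group}. They proved that every finite solvable group embeds in one. Bachiller \cite{Ba} then answered their question in the negative. The embedding theorem does not help with our problem, because a grading on $A$ induces gradings on $A$ by quotient groups, but not by subgroups. What is needed is a theorem about quotients.

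\subsection{Main results}
Our first result provides this. Recall that $G$ is a \emph{retract} of a group $P$ if $P\cong N\rtimes G$ for some $N$, so that $G$ is both a subgroup and a quotient of $P$.

\begin{theorem}[Theorem \ref{thm:main}]
Every finite solvable group $G$ is a retract of a Dehornoy quotient group, and hence of a dual reflection group. In particular, $G$ inner-faithfully grades a noetherian PI domain which is Koszul and AS regular.
\end{theorem}

The conclusion characterises solvability, and remains a characterisation if one allows all cocycle twists of finite group actions.

\begin{theorem}[Theorem \ref{thm:tfae}]\label{thm:introtfae}
The following are equivalent for a finite group $G$:
\begin{enumerate}
\item $G$ is solvable;
\item $G$ is a retract of a Dehornoy quotient group;
\item $G$ inner-faithfully grades a twisted structure algebra $\Bbbk^\alpha M(X,r)$ in such a way that the elements of $X$ are homogeneous;
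\item $G$ is a retract of an IYB group;
\item $(\Bbbk G)^*$ is a Hopf subalgebra of a Drinfeld twist of a finite group algebra;
\item $G$ is a retract of a group of central type.
\end{enumerate}
\end{theorem}

Thus the question of Ced\'o--Jespers--del R\'io has a positive answer up to retracts. Condition (6) similarly strengthens Gagola's theorem \cite{Ga} that finite solvable groups embed in groups of central type. That (5) and (6) imply solvability rests on the Howlett--Isaacs theorem \cite{HI}.

The main difficulty is to pass through nonsplit extensions. Suppose that $P/L$ acts affinely and transitively on an $\FF_p$-space, with stabilisers of order prime to $p$, where $L$ is an elementary abelian $p$-group. The corresponding action of $P$ is given by polynomials, and is usually not affine. We make it affine by recording the polynomials themselves as new coordinates, and then remove the excess with a group of shears. The shears act freely provided that we use \emph{noncommuting} variables. The device is in the spirit of Higman's linearisation trick.

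For general Hopf algebras there is an obstruction to existence. It concerns characters of the Grothendieck ring $K_0(H)$, the most obvious of which is $\dim$.

\begin{theorem}[Theorem \ref{thm:obstruction}]
Let a semisimple Hopf algebra $H$ act homogeneously and inner-faithfully on an AS regular algebra $A$ whose Hilbert series has all of its poles at $N$th roots of unity. Suppose that a character $\phi\neq\dim$ of $K_0(H)$ is congruent to $\dim$ modulo a prime over $p$ and modulo a prime over $q$, where $p\neq q$. Then $pq$ divides $N$.
\end{theorem}

It follows that the Drinfeld double of a non-nilpotent group acts inner-faithfully on no quantum polynomial ring, and that the same holds for a Hopf algebra of dimension $18$ (Corollary \ref{cor:noaction} and Example \ref{ex:18}). We know of no earlier examples of this kind.

We do not determine whether a nonsolvable group can grade an AS regular algebra of some other type; see Question \ref{q}.

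\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $\Bbbk$ of characteristic $0$. For a finite group $G$, we write $|G|_p$ for the $p$-part of its order.

\subsection{Regular algebras and Hopf actions}
A connected graded algebra $A$ is \emph{AS regular} if it has finite global dimension and finite GK dimension, and the total space $\operatorname{Ext}^*_A(\Bbbk,A)$ is one-dimensional on each side. In this case $\Tor^A_*(\Bbbk,\Bbbk)$ is finite-dimensional \cite[Proposition 3.1]{SZ}. A \emph{quantum polynomial ring} is a noetherian AS regular domain with Hilbert series $(1-t)^{-n}$ for some $n$.

All actions and group gradings will respect the $\mathbb N$-grading of $A$. An action of a semisimple Hopf algebra $H$ is \emph{inner-faithful} if no nonzero Hopf ideal annihilates $A$. By \cite{Ri}, this means that every simple $H$-module occurs in some tensor power of $A$. For a grading by a finite group $G$, it means that the degrees which occur generate $G$.

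\subsection{Cycle sets and Dehornoy quotients}
A \emph{cycle set} is a finite set $X$ with an operation $*$ such that each map $y\mapsto x*y$ is bijective and
\[
(x*y)*(x*z)=(y*x)*(y*z)\qquad\text{for all }x,y,z\in X.
\]
The formula $r(x,x*y)=(y,y*x)$ identifies cycle sets with finite, nondegenerate, involutive solutions to the Yang--Baxter equation \cite{Ru}. The \emph{structure monoid} is
\[
M(X,r)=\langle\,X\mid x(x*y)=y(y*x)\text{ for }x,y\in X\,\rangle .
\]
Its monoid algebra is the \emph{structure algebra}, and the twists $\Bbbk^\alpha M(X,r)$ by $2$-cocycles $\alpha$ with values in $\Bbbk^\times$ are \emph{twisted structure algebras}. The group with the same presentation is the \emph{structure group}. It is solvable by \cite[Theorem 2.15]{ESS}.

Following \cite{De}, put $\Omega_1(x_1)=x_1$ and
\begin{gather*}
\Omega_{m+1}(x_1,\dots,x_m,y)=\Omega_m(x_1,\dots,x_m)*\Omega_m(x_1,\dots,x_{m-1},y),\\
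\nu(x_1,\dots,x_m)=\Omega_1(x_1)\,\Omega_2(x_1,x_2)\cdots\Omega_m(x_1,\dots,x_m)\in M(X,r).
\end{gather*}
The solution has \emph{Dehornoy class $d$} if $\Omega_{d+1}(x,\dots,x,y)=y$ for all $x,y$; we do not require $d$ to be minimal. The \emph{Dehornoy quotient group} $G_d(X,r)$ is obtained from $M(X,r)$ by setting $\nu(x,\dots,x)=1$, with $d$ arguments, for each $x\in X$.

\subsection{Cocycles and affine actions}
Let $P$ be a finite group and $T$ a finite $P$-module. A \emph{cocycle} is a map $\pi:P\to T$ with $\pi(gh)=\pi(g)+g\pi(h)$. It defines an affine action
\[
g\act t=\pi(g)+gt,
\]
and every affine action arises in this way. The action is transitive when $\pi$ is surjective, and simply transitive when $\pi$ is bijective. The IYB groups are precisely the finite groups which admit a bijective cocycle \cite[Theorem 2.1]{CJR}.

Suppose that $dT=0$. Let $(\ZZ/d)[T]$ be the permutation module with basis $\{[t]\mid t\in T\}$, where $g[t]=[gt]$. Let $\Sigma:(\ZZ/d)[T]\to T$ be the module map $[t]\mapsto t$.

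\begin{defn}
A cocycle $\pi:P\to T$ is \emph{liftable modulo $d$} if $\pi=\Sigma\circ\widetilde\pi$ for some cocycle $\widetilde\pi:P\to(\ZZ/d)[T]$.
\end{defn}

Liftability is preserved by pulling back along a group homomorphism. If $\pi_1$ and $\pi_2$ are liftable, then so is $(\pi_1,\pi_2):P\to T_1\oplus T_2$, as one sees by adding the two lifts. Finally, if $d$ is squarefree and $p\mid d$, then $\FF_p$ is a direct factor of $\ZZ/d$, so a cocycle which is liftable modulo $p$ is liftable modulo $d$.

\section{Linearising extensions}

Fix a prime $p$. The goal of this section is to construct, for a solvable group $G$, a transitive affine action over $\FF_p$ which accounts for the whole $p$-part of $|G|$.

Let $T$ be an $\FF_p$-vector space of dimension $m$, and let $W$ be the space of affine functions $T\to\FF_p$. Let $\cF$ be the quotient of the tensor algebra of $W$ in which the constant function $1$ is identified with the identity element. Then $\cF$ is the free algebra on any basis of $T^*\subseteq W$. Write $\cF_D$ for the span of all products of at most $D$ elements of $W$.

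If a group acts affinely on $T$, then it acts on $W$ by $(gw)(t)=w(g^{-1}\act t)$. It therefore acts on $\cF$ by algebra automorphisms which preserve each $\cF_D$. It also acts on $T^*$, by the dual of its linear action.

For $t\in T$, let $\ev_t:\cF\to\FF_p$ be the algebra map extending evaluation at $t$. For $D\geqslant1$, define
\[
\partial_t:T^*\otimes\cF_{D-1}\to\cF_D,\qquad \partial_t(\xi\otimes f)=(\xi-\xi(t))f .
\]

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item For every $t\in T$, the following sequence is exact:
\[
0\longrightarrow T^*\otimes\cF_{D-1}\xrightarrow{\ \partial_t\ }\cF_D\xrightarrow{\ \ev_t\ }\FF_p\longrightarrow0 .
\]
\item For fixed $u$, the map $t\mapsto\partial_t(u)$ is affine.
\item We have $g\,\partial_t(u)=\partial_{g\act t}(gu)$ and $\ev_{g\act t}(gf)=\ev_t(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a basis $x_1,\dots,x_m$ of $T^*$ and put $y_i=x_i-x_i(t)$. The words of length at most $D$ in the $y_i$ form a basis of $\cF_D$, and the nonempty ones form a basis of the kernel of $\ev_t$. Each nonempty word is uniquely of the form $y_iw$, where $w$ has length at most $D-1$.

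(2) The expression $\xi f-\xi(t)f$ is affine in $t$.

(3) The element $\xi-\xi(t)$ is the affine function with linear part $\xi$ which vanishes at $t$. Its image under $g$ has linear part $g\xi$ and vanishes at $g\act t$, which gives the first identity. The second holds on $W$, and both sides are multiplicative in $f$.
\end{proof}

Part (1) is where noncommutativity is needed: for commuting variables and $m,D\geqslant2$, the Koszul relations lie in the kernel of $\partial_t$. We can now pass through a single extension.

\begin{proposition}\label{prop:step}
Let $P$ be a finite group with an elementary abelian normal $p$-subgroup $L$, and write $\overline P=P/L$. Suppose that $\overline P$ acts affinely and transitively on an $\FF_p$-vector space $T$, with stabilisers of order prime to $p$. Then there are finite $\FF_p\overline P$-modules $U$ and $E$ with $|E|=|U||L|$, and a transitive affine action of $U\rtimes P$ on $T\oplus E$, such that
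\[
g\act(t,e)=(g\act t,\ ge+\varepsilon(g))\qquad\text{for }g\in P,
\]
where $\varepsilon:P\to E$ is a cocycle which is liftable modulo $p$.
\end{proposition}
\begin{proof}
We write $L$ additively and regard it as an $\FF_p\overline P$-module under conjugation.

\emph{Step 1: a transitive action of $P$ on $T\times L$.}
Let $\overline S\leqslant\overline P$ be the stabiliser of $0$. By the Schur--Zassenhaus theorem, its preimage in $P$ is $L\rtimes S$ for a subgroup $S$ of order prime to $p$. Then $L$ acts freely on $P/S$, with orbit space $\overline P/\overline S=T$. Choosing one point in each $L$-orbit identifies $P/S$ with $T\times L$. In these coordinates the action of $P$ takes the form
\begin{equation}\label{eq:cover}
g\cdot(t,l)=\big(g\act t,\ gl+\kappa_g(g\act t)\big)
\end{equation}
for certain functions $\kappa_g:T\to L$.

Let $\Fun(T,L)$ be the module of all such functions, with $(gf)(t)=g\,f(g^{-1}\act t)$. Since \eqref{eq:cover} is an action, we have $\kappa_{gh}=\kappa_g+g\kappa_h$. Thus $\kappa:P\to\Fun(T,L)$ is a cocycle.

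\emph{Step 2: lifting $\kappa$ to noncommutative polynomials.}
Let $m=\dim T$, fix $D\geqslant\max\{1,m(p-1)\}$, and put
\[
E=\cF_D\otimes L,\qquad U=T^*\otimes\cF_{D-1}\otimes L .
\]
Tensoring Lemma \ref{lem:free} (1) with $L$ gives exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow U\xrightarrow{\ \partial_t\ }E\xrightarrow{\ \ev_t\ }L\longrightarrow0\qquad(t\in T),
\end{equation}
and in particular $|E|=|U||L|$. Every function $T\to\FF_p$ is a polynomial of degree at most $m(p-1)$. Hence evaluation is a surjection $E\to\Fun(T,L)$, and it is $\overline P$-linear by Lemma \ref{lem:free} (3).

The module $\Fun(T,L)$ is induced from $\overline S$, whose order is prime to $p$, so it is a projective $\FF_p\overline P$-module. We may therefore choose a $\overline P$-linear section $\sigma:\Fun(T,L)\to E$ of evaluation. Set $\varepsilon(g)=\sigma(\kappa_g)$. This is a cocycle, and $\ev_t(\varepsilon(g))=\kappa_g(t)$ for all $t$. By projectivity again, $\sigma$ factors through the surjection $\Sigma:\FF_p[E]\to E$, so $\varepsilon$ is liftable modulo $p$.

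\emph{Step 3: the affine action.}
Let $P$ act on $T\oplus E$ as in the statement, and let $u\in U$ act by the shear
\[
u\act(t,e)=(t,\ e+\partial_t(u)).
\]
This is an action of $U$, and it is affine by Lemma \ref{lem:free} (2). By Lemma \ref{lem:free} (3),
\[
g\act\big(u\act(t,e)\big)=\big(g\act t,\ ge+\partial_{g\act t}(gu)+\varepsilon(g)\big)=(gu)\act\big(g\act(t,e)\big).
\]
The two actions therefore combine to give an affine action of $U\rtimes P$.

Consider the map
\[
\Phi:T\oplus E\to T\times L,\qquad \Phi(t,e)=(t,\ev_t(e)).
\]
By \eqref{eq:ses}, it is surjective and its fibres are the $U$-orbits. It is $P$-equivariant for the action \eqref{eq:cover}, because
\[
\ev_{g\act t}(ge+\varepsilon(g))=g\ev_t(e)+\kappa_g(g\act t).
\]
Since $P$ is transitive on $T\times L$, it follows that $U\rtimes P$ is transitive on $T\oplus E$.
\end{proof}

We apply this repeatedly along a chief series.

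\begin{proposition}\label{prop:onep}
Let $G$ be a finite solvable group. There are a finite $p$-group $N$ with an action of $G$, an $\FF_p[N\rtimes G]$-module $T$ of order $|N||G|_p$, and a surjective cocycle $\pi:N\rtimes G\to T$ whose restriction to $G$ is liftable modulo $p$.
\end{proposition}
\begin{proof}
We use induction on $|G|$, taking $N=1$ and $T=0$ when $G=1$. Let $L$ be a minimal normal subgroup of $G$, so that $L$ is elementary abelian. Let $\overline N,\overline T,\overline\pi$ be the data for $\overline G=G/L$. Form $P=\overline N\rtimes G$, where $G$ acts through $\overline G$. Then $L$ is normal in $P$ and $P/L=\overline N\rtimes\overline G$.

If $p\nmid|L|$, take $N=\overline N$ and $T=\overline T$, and let $\pi$ be the pullback of $\overline\pi$.

Otherwise $L$ is a $p$-group. The group $P/L$ is transitive on $\overline T$, and $|\overline T|=|P/L|_p$, so its stabilisers have order prime to $p$. Proposition \ref{prop:step} gives a transitive affine action of
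\[
U\rtimes P=(U\rtimes\overline N)\rtimes G
\]
on $T=\overline T\oplus E$. Let $\pi$ be its cocycle and put $N=U\rtimes\overline N$. Then
\[
|T|=|\overline N||\overline G|_p\,|U||L|=|N||G|_p .
\]
As a $G$-module, $T$ is the direct sum of $\overline T$ and $E$. The restriction of $\pi$ to $G$ is $(\overline\pi,\varepsilon)$, and both components are liftable modulo $p$.
\end{proof}

\section{Solvable groups are retracts of dual reflection groups}

We first assemble the actions constructed for the different primes.

\begin{theorem}\label{thm:IYB}
Let $G$ be a finite solvable group, and let $d$ be the product of the distinct primes dividing $|G|$. There are a finite group $P=N\rtimes G$, a $P$-module $T$ with $dT=0$, and a bijective cocycle $\pi:P\to T$ whose restriction to $G$ is liftable modulo $d$. In particular, $G$ is a retract of an IYB group.
\end{theorem}
\begin{proof}
For each $p\mid d$, let $N_p,T_p,\pi_p$ be as in Proposition \ref{prop:onep}. Put
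\[
P=\Big(\prod_{p\mid d}N_p\Big)\rtimes G,\qquad T=\bigoplus_{p\mid d}T_p .
\]
The group $P$ maps onto each $N_p\rtimes G$, so the $\pi_p$ define a cocycle $\pi:P\to T$. Its restriction to $G$ is liftable modulo $d$.

Now $P$ is transitive on $T_p$, and $|T_p|=|P|_p$. Hence the stabiliser of $0\in T$ has order prime to $p$. This holds for every prime dividing $|P|$, so the stabiliser is trivial. As $|T|=|P|$, the cocycle $\pi$ is bijective.
\end{proof}

A bijective cocycle gives a solution to the Yang--Baxter equation by a standard construction \cite{ESS,CJR}. We need a description of its Dehornoy quotient.

\begin{lemma}\label{lem:Dehornoy}
Let $\pi:P\to T$ be a bijective cocycle with $dT=0$, and write $g_x=\pi^{-1}(x)$. Then $X=T$ is a cycle set under $x*y=g_x^{-1}y$. The associated solution has Dehornoy class $d$, and $G_d(X,r)$ is isomorphic to
\[
\mathcal G=\{(a,g)\in(\ZZ/d)[T]\rtimes P\mid\Sigma(a)=\pi(g)\}.
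\]
\end{lemma}
\begin{proof}
The cocycle identity gives $g_xg_{x*y}=g_{x+y}$, and therefore
\[
(x*y)*(x*z)=(x+y)*z .
\]
The right hand side is symmetric in $x$ and $y$, so $X$ is a cycle set. By induction on $m$, the same identity gives
\[
\Omega_{m+1}(x_1,\dots,x_m,y)=(x_1+\dots+x_m)*y .
\]
Since $dx=0$ and $g_0=1$, the solution has class $d$.

The set $\mathcal G$ is a subgroup because $\pi$ is a cocycle and $\Sigma$ is $P$-linear. Its order is $d^{|X|}$ because $\pi$ is bijective. Write $\theta(x)=([x],g_x)\in\mathcal G$. For $(a,g_s)\in\mathcal G$ we have
\begin{equation}\label{eq:add}
(a,g_s)\,\theta(s*y)=(a+[y],\ g_{s+y}).
\end{equation}
In particular, $\theta(x)\theta(x*y)=([x]+[y],g_{x+y})$ is symmetric in $x$ and $y$, so $\theta$ extends to a homomorphism $M(X,r)\to\mathcal G$. By \eqref{eq:add} and induction,
\[
\theta(\nu(x_1,\dots,x_m))=\big([x_1]+\dots+[x_m],\ g_{x_1+\dots+x_m}\big).
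\]
Thus $\theta$ is surjective and factors through $G_d(X,r)$. The two groups have the same order by Theorem \ref{thm:known} (2), so they are isomorphic.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a finite solvable group, and let $d$ be the product of the distinct primes dividing $|G|$. There is a solution $(X,r)$ of Dehornoy class $d$ such that $G$ is a retract of the dual reflection group $G_d(X,r)$. In particular, $G$ inner-faithfully grades $\Bbbk M(X,r)$, which is a noetherian PI domain, Koszul and AS regular.
\end{theorem}
\begin{proof}
Take $P=N\rtimes G$ and $\pi$ from Theorem \ref{thm:IYB}, and identify $G_d(X,r)$ with $\mathcal G$ using Lemma \ref{lem:Dehornoy}. The projections $\mathcal G\to P\to G$ are surjective. If $\widetilde\pi:G\to(\ZZ/d)[T]$ is a cocycle lifting $\pi|_G$, then $g\mapsto(\widetilde\pi(g),g)$ is a homomorphism $G\to\mathcal G$ which splits their composite.

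The surjection $M(X,r)\to\mathcal G\to G$ defines an inner-faithful $G$-grading on $\Bbbk M(X,r)$. The remaining assertions follow from Theorem \ref{thm:known}.
\end{proof}

\section{Twists of finite groups}

We now show that twisting a finite group action produces no further grading groups.

A finite group is of \emph{central type} if one of its twisted group algebras over $\Bbbk$ is simple. Howlett and Isaacs \cite{HI} proved, using the classification of finite simple groups, that such groups are solvable. A \emph{Galois algebra} for a finite group $\Gamma$ is a nonzero finite-dimensional algebra $Z$ with an action of $\Gamma$ such that the natural map $Z\rtimes\Gamma\to\End_\Bbbk(Z)$ is bijective. This forces $Z^\Gamma=\Bbbk$.

\begin{lemma}\label{lem:Galois}
Let $G$ and $\Gamma$ be finite groups. Then $(\Bbbk G)^*$ is a Hopf subalgebra of some Drinfeld twist of $\Bbbk\Gamma$ if and only if some Galois algebra for $\Gamma$ has a $G$-grading whose components are all nonzero and $\Gamma$-stable.
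\end{lemma}
\begin{proof}
By \cite[Section 3]{Sch}, each Galois algebra $Z$ is a bi-Galois object for a Hopf algebra $B$ and $(\Bbbk\Gamma)^*$, and the Hopf algebras $B$ which occur are the duals of the Drinfeld twists of $\Bbbk\Gamma$. Moreover, $B$ is universal among Hopf algebras whose coaction on $Z$ commutes with $\Gamma$. Hence $\Gamma$-stable $G$-gradings on $Z$ correspond to Hopf algebra maps $B\to\Bbbk G$. Since $B$ is spanned by the coefficients of $Z$, such a map is surjective exactly when every component of the grading is nonzero. Now dualise.
\end{proof}

The next construction is due to Etingof--Gelaki \cite{EG}; see also \cite{BG}. We only add the observation about gradings.

\begin{lemma}\label{lem:EG}
Let $\pi:P\to T$ be a bijective cocycle, and let $\widehat T$ be the character group of $T$. Then $\Gamma=\widehat T\rtimes P$ is of central type, and $(\Bbbk P)^*$ is a Hopf subalgebra of a Drinfeld twist of $\Bbbk\Gamma$.
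\end{lemma}
\begin{proof}
Let $V$ have basis $\{e_a\mid a\in P\}$, and set $ge_a=e_{ga}$ and $\chi e_a=\chi(\pi(a))e_a$. By the cocycle identity, this is a projective representation of $\Gamma$. The elements of $\widehat T$ span the diagonal matrices, so the $|P|^2$ operators $\chi g$ form a basis of $Z=\End_\Bbbk(V)$. Thus $Z$ is a twisted group algebra of $\Gamma$, and $\Gamma$ is of central type. Under conjugation, $Z\rtimes\Gamma\cong Z\otimes Z^{\mathrm{op}}\cong\End_\Bbbk(Z)$, so $Z$ is a Galois algebra.

Give the matrix unit $e_{a,b}$ degree $a^{-1}b$. Conjugation by $P$ and by diagonal matrices preserves this $P$-grading, so Lemma \ref{lem:Galois} applies.
\end{proof}

\begin{proposition}\label{prop:converse}
If $(\Bbbk G)^*$ is a Hopf subalgebra of a Drinfeld twist of a finite group algebra $\Bbbk\Gamma$, then $G$ is a quotient of a group of central type.
\end{proposition}
\begin{proof}
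Let $Z=\bigoplus_gZ_g$ be as in Lemma \ref{lem:Galois}. Write $M_G(Z)$ for the algebra of matrices over $Z$ indexed by $G$, and let $Y$ be the subalgebra of matrices whose $(g,h)$ entry lies in $Z_{g^{-1}h}$. The group $\Gamma$ acts on $Y$ entrywise. The group $G$ acts by conjugation with the permutation matrices $\rho_a$ of its left regular representation, and the two actions commute.

We have $M_G(Z)=\bigoplus_{a\in G}Y\rho_a$, so
\[
Y\rtimes(G\times\Gamma)\cong M_G(Z\rtimes\Gamma)
\]
is simple. Hence $Y$ is semisimple, as its radical generates a nilpotent ideal of this algebra.

A $\Gamma$-invariant central element of $Y$ is diagonal, with entries in $Z^\Gamma=\Bbbk$. Its diagonal entries are equal because every $Z_{g^{-1}h}$ is nonzero. Therefore $\Gamma$ permutes the simple factors of $Y$ transitively. Let $C$ be one of these factors and let $K\leqslant G\times\Gamma$ be its stabiliser. By transitivity of $\Gamma$, the projection $K\to G$ is surjective.

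The algebra $C\rtimes K$ is a corner of $Y\rtimes(G\times\Gamma)$, so it is simple. By the Skolem--Noether theorem it is the tensor product of $C$ with a twisted group algebra of $K$. Hence $K$ is of central type.
\end{proof}

\begin{theorem}\label{thm:tfae}
Conditions \textup{(1)--(6)} of Theorem \ref{thm:introtfae} are equivalent. They remain equivalent if ``retract'' is replaced by ``quotient''.
\end{theorem}
\begin{proof}
Theorems \ref{thm:IYB} and \ref{thm:main} show that (1) implies (2) and (4). In the following implications, either form of each condition may be used.

A surjection $G_d(X,r)\to G$ gives a grading as in (3), so (2) implies (3). Given (3), the degrees of the elements of $X$ generate $G$ and satisfy the relations of $M(X,r)$. Then $G$ is a quotient of the structure group, which gives (1).

By Lemma \ref{lem:EG}, (4) implies (5) and (6). Finally, (5) implies the quotient form of (6) by Proposition \ref{prop:converse}, and this implies (1) by the Howlett--Isaacs theorem.
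\end{proof}

\section{An arithmetic obstruction to Hopf actions}

Let $H$ be a semisimple Hopf algebra, and let $K_0(H)$ be the Grothendieck ring of finite-dimensional $H$-modules. A \emph{character} is a ring homomorphism $\phi:K_0(H)\to\mathbb C$. If $Y$ is an $H$-module, then $\phi(Y)$ is an eigenvalue of the nonnegative integer matrix of multiplication by $[Y]$, whose Perron--Frobenius eigenvalue is $\dim Y$. Hence $\phi(Y)$ is an algebraic integer and
\begin{equation}\label{eq:PF}
|\phi(Y)|\leqslant\dim Y .
\end{equation}
Galois conjugates of characters are again characters.

\begin{defn}A character $\phi$ is \emph{$p$-principal} if the ring of all algebraic integers has a maximal ideal $\mathfrak p$ containing $p$ such that $\phi(Y)\equiv\dim Y\pmod{\mathfrak p}$ for every $H$-module $Y$.
\end{defn}

The first part of the proof below is the usual argument that trace series have their poles at roots of unity; compare \cite{SZ,KKZ1}. The new point is to use two congruences at once.

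\begin{theorem}\label{thm:obstruction}
Let $H$ act homogeneously and inner-faithfully on an AS regular algebra $A$. Suppose that every pole of the Hilbert series of $A$ is an $N$th root of unity. If a character $\phi\neq\dim$ is both $p$-principal and $q$-principal for distinct primes $p$ and $q$, then $pq\mid N$.
\end{theorem}
\begin{proof}
Put $h(t)=\sum_m[A_m]t^m\in K_0(H)[[t]]$. The reduced bar complex of $A$ has terms $(A_{\geqslant1})^{\otimes i}$ and $H$-linear differentials. Taking its Euler characteristic gives
\[
h(t)^{-1}=\sum_i(-1)^i(h(t)-1)^i=\sum_{i,m}(-1)^i[\Tor^A_i(\Bbbk,\Bbbk)_m]\,t^m .
\]
This is a polynomial with constant term $1$, which we denote by $f(t)$. Write
\[
\phi(f(t))=\prod_i(1-\alpha_it),\qquad \dim f(t)=\prod_j(1-\beta_jt),
\]
where the $\alpha_i$ and $\beta_j$ are nonzero algebraic integers. By hypothesis, $\beta_j^N=1$ for all $j$.

By \eqref{eq:PF} and the finiteness of GK dimension, $\phi(h(t))$ converges for $|t|<1$. Hence $|\alpha_i|\leqslant1$ for all $i$. The same applies to every Galois conjugate of $\phi$, so each $\alpha_i$ is a root of unity by Kronecker's theorem.

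The two polynomials above are congruent modulo a maximal ideal $\mathfrak p$ containing $p$, and all of the $\alpha_i$ and $\beta_j$ are units. The multisets $\{\alpha_i\}$ and $\{\beta_j\}$ therefore have the same reduction modulo $\mathfrak p$. In particular $\alpha_i^N\equiv1\pmod{\mathfrak p}$, so the order of $\alpha_i^N$ is a power of $p$. By the same argument it is a power of $q$. Thus $\alpha_i^N=1$.

Suppose that $pq\nmid N$, say $p\nmid N$. The $N$th roots of unity are then distinct modulo $\mathfrak p$, so the two multisets are equal. Consequently $\phi(A_m)=\dim A_m$ for all $m$, and hence $\phi(Y)=\dim Y$ whenever $Y$ is a tensor product of homogeneous components of $A$. By \eqref{eq:PF}, the same equality holds for every simple summand of such a $Y$. Inner-faithfulness now gives $\phi=\dim$, a contradiction.
\end{proof}

For Drinfeld doubles we use a theorem of Bessenrodt and Zhang \cite{BZ}: a finite group is nilpotent if and only if, for any two distinct primes $p$ and $q$, the trivial character is the only irreducible character lying in both the principal $p$-block and the principal $q$-block.

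\begin{corollary}\label{cor:noaction}
Let $H$ be one of the following:
\begin{enumerate}
\item the Drinfeld double of a finite group $G$ which is not nilpotent;
\item a semisimple Hopf algebra whose simple modules consist of $m^2$ modules of dimension $1$ and one of dimension $m$, where $m$ is not a power of $2$.
\end{enumerate}
Then $H$ has no homogeneous inner-faithful action on a quantum polynomial ring.
\end{corollary}
\begin{proof}
For a quantum polynomial ring we may take $N=1$ in Theorem \ref{thm:obstruction}. It is therefore enough to find a character $\phi\neq\dim$ which is principal for two distinct primes.

(1) An $H$-module $Y$ is a $G$-graded space with a compatible $G$-action. Sending it to $\sum_g(\dim Y_g)\,g$ defines a ring homomorphism from $K_0(H)$ to the centre of $\ZZ G$, whose image contains every class sum. Choose a nontrivial irreducible character $\chi$ of $G$ lying in the principal blocks for two distinct primes. Let $\phi$ be the composite of this homomorphism with the central character of $\chi$. By the definition of blocks, $\phi$ is principal for both primes, and $\phi\neq\dim$ because $\chi$ is nontrivial.

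(2) Let $Y$ be the simple module of dimension $m$. It is self-dual, and tensoring on either side with a one-dimensional module fixes it. By counting dimensions, $Y\otimes Y$ is the direct sum of the $m^2$ one-dimensional modules. Hence there is a character $\phi$ with $\phi(Y)=-m$ which is $1$ on every one-dimensional module. It is congruent to $\dim$ modulo $2m$, and $2m$ has at least two distinct prime factors.
\end{proof}

\section{Examples and non-examples}

We begin with the smallest case in which Proposition \ref{prop:step} requires a shear.

\begin{example}
Let $P=\langle g\rangle$ be cyclic of order $4$, let $L=\langle g^2\rangle$, and let $g$ act on $T=\FF_2$ by $t\mapsto t+1$. Take $D=1$, so that $E=\{a+bx\mid a,b\in\FF_2\}$ and $U=\langle u\rangle$ has order $2$. Choosing $\kappa_g=1+x$ gives
\[
g\act(t,a,b)=(t+1,\ a+b+1,\ b+1),\qquad u\act(t,a,b)=(t,\ a+t,\ b+1).
\]
These affine maps commute and generate a simply transitive action of $C_4\times C_2$ on $\FF_2^3$. The $U$-orbits are the fibres of the quadratic map $(t,a,b)\mapsto(t,a+bt)$, and $g$ permutes them cyclically.
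\end{example}

Theorem \ref{thm:main} applies equally to Bachiller's $p$-groups \cite{Ba}, which are not IYB groups. In general the algebra it produces is very large, since each use of Proposition \ref{prop:step} can increase the dimension of $T$ exponentially.

\begin{example}\label{ex:18}
Masuoka \cite{Ma} constructed a noncommutative semisimple Hopf algebra $H$ of dimension $18$ with nine one-dimensional modules. The dimensions of its other simple modules are at least $2$ and have squares summing to $9$, so there is exactly one of them, of dimension $3$. By Corollary \ref{cor:noaction} (2), $H$ acts inner-faithfully on no quantum polynomial ring.

The same argument applies to the dual of the noncocommutative Hopf algebra $H_{2n^2}$ of \cite{FKMW} when $n=3$, as this Hopf algebra has nine grouplike elements. On the other hand, it is shown in \cite{FKMW} that $H_{2n^2}$ itself is a reflection Hopf algebra for a quantum polynomial ring. The existence of an action is therefore not preserved by duality.
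\end{example}

\begin{example}
The sign character of $S_3$ lies in the principal $2$-block and in the principal $3$-block. Thus $S_3$ acts faithfully on a polynomial ring, and it grades a quantum polynomial ring by Theorem \ref{thm:main}, but its Drinfeld double acts inner-faithfully on no quantum polynomial ring.
\end{example}

Without a growth condition, the existence problem for gradings is trivial. Any nontrivial finite group $G$ grades the algebra
\[
\Bbbk\langle\,x_g\mid g\in G\,\rangle\Big/\Big\langle\sum_gx_gx_{g^{-1}}\Big\rangle,
\]
which satisfies every requirement for AS regularity except, when $|G|\geqslant3$, finite GK dimension \cite{Zh}. Theorem \ref{thm:tfae} shows that a nonsolvable example of finite GK dimension cannot come from a set-theoretic solution or from twisting a finite group action. We leave the general case open.

\begin{question}\label{q}
Is every finite group which inner-faithfully grades a noetherian AS regular algebra solvable?
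\end{question}

\begin{thebibliography}{99}

\bibitem{Ba} D.~Bachiller, \emph{Counterexample to a conjecture about braces}, J. Algebra \textbf{453} (2016), 160--176.

\bibitem{BG} N.~Ben David and Y.~Ginosar, \emph{On groups of central type, non-degenerate and bijective cohomology classes}, Israel J. Math. \textbf{172} (2009), 317--335.

\bibitem{BZ} C.~Bessenrodt and J.~Zhang, \emph{Block separations and inclusions}, Adv. Math. \textbf{218} (2008), 485--495.

\bibitem{BR} L.~Buzaglo and D.~Rogalski, \emph{Dual reflection groups for three-dimensional Artin--Schelter regular algebras}, arXiv:2609.31907.

\bibitem{CJR} F.~Ced\'o, E.~Jespers and \'A.~del R\'io, \emph{Involutive Yang--Baxter groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2541--2558.

\bibitem{Cr1} S.~Crawford, \emph{Group coactions on two-dimensional Artin--Schelter regular algebras}, Proc. Amer. Math. Soc. \textbf{152} (2024).

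\bibitem{Cr2} S.~Crawford, \emph{Dual reflection groups from solutions to the Yang--Baxter equation}, arXiv:2610.26042.

\bibitem{CE} J.~Cuadra and P.~Etingof, \emph{Finite dimensional Hopf actions on central division algebras}, Int. Math. Res. Not. (2017), 1562--1577.

\bibitem{De} P.~Dehornoy, \emph{Set-theoretic solutions of the Yang--Baxter equation, RC-calculus, and Garside germs}, Adv. Math. \textbf{282} (2015), 93--127.

\bibitem{EG} P.~Etingof and S.~Gelaki, \emph{A method of construction of finite-dimensional triangular semisimple Hopf algebras}, Math. Res. Lett. \textbf{5} (1998), 551--561.

\bibitem{ESS} P.~Etingof, T.~Schedler and A.~Soloviev, \emph{Set-theoretical solutions to the quantum Yang--Baxter equation}, Duke Math. J. \textbf{100} (1999), 169--209.

\bibitem{FKMW} L.~Ferraro, E.~Kirkman, W.~F.~Moore and R.~Won, \emph{Three infinite families of reflection Hopf algebras}, J. Pure Appl. Algebra \textbf{224} (2020), 106315.

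\bibitem{Ga} S.~M.~Gagola, Jr., \emph{Characters fully ramified over a normal subgroup}, Pacific J. Math. \textbf{55} (1974), 107--126.

\bibitem{GV} T.~Gateva-Ivanova and M.~Van den Bergh, \emph{Semigroups of $I$-type}, J. Algebra \textbf{206} (1998), 97--112.

\bibitem{GKMV} P.~Goetz, E.~Kirkman, W.~F.~Moore and K.~Vashaw, \emph{Some Artin--Schelter regular algebras from dual reflection groups and their geometry}, arXiv:2410.08959.

\bibitem{HI} R.~B.~Howlett and I.~M.~Isaacs, \emph{On groups of central type}, Math. Z. \textbf{179} (1982), 555--569.

\bibitem{KKZ1} E.~Kirkman, J.~Kuzmanovich and J.~J.~Zhang, \emph{Rigidity of graded regular algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6331--6369.

\bibitem{KKZ2} E.~Kirkman, J.~Kuzmanovich and J.~J.~Zhang, \emph{Nakayama automorphism and rigidity of dual reflection group coactions}, J. Algebra \textbf{487} (2017), 60--92.

\bibitem{Ma} A.~Masuoka, \emph{Some further classification results on semisimple Hopf algebras}, Comm. Algebra \textbf{24} (1996), 307--329.

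\bibitem{Ri} M.~A.~Rieffel, \emph{Burnside's theorem for representations of Hopf algebras}, J. Algebra \textbf{6} (1967), 123--130.

\bibitem{Ru} W.~Rump, \emph{A decomposition theorem for square-free unitary solutions of the quantum Yang--Baxter equation}, Adv. Math. \textbf{193} (2005), 40--55.

\bibitem{Sch} P.~Schauenburg, \emph{Hopf bigalois extensions}, Comm. Algebra \textbf{24} (1996), 3797--3825.

\bibitem{SZ} D.~R.~Stephenson and J.~J.~Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

\bibitem{Zh} J.~J.~Zhang, \emph{Non-Noetherian regular rings of dimension $2$}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1645--1653.

\end{thebibliography}

\end{document}
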